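\documentclass{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}

\title{\LARGE\bf A Short Convergence Proof for Gradient Methods Tailored to Differentially-Private Distributed Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weakening the coupling between agents allows distributed gradient methods to tolerate persistent privacy noise. Wang and Nedi\'c designed two such methods, one using static consensus and one using gradient tracking, and established their almost sure convergence through vector-valued martingale arguments. In this paper, we derive both convergence theorems from one scalar lemma on inexact gradient descent. The static-consensus theorem follows in a few lines, and the gradient-tracking theorem follows after two changes of variables. The proof also removes the assumptions of bounded gradients and bounded level sets. We then revisit the accompanying privacy statements. We recover the finite-horizon bounds and show by a two-agent example that the claimed finite budget over infinitely many iterations is false as stated. For polynomial parameter schedules, we prove that the privacy loss is nevertheless finite almost surely.
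\end{abstract}

\section{Introduction}

Many estimation and learning tasks require $m$ networked agents to solve
\begin{equation}\label{eq:problem}
\min_{\theta\in\R^d}F(\theta)\triangleq\frac1m\sum_{i=1}^m f_i(\theta),
\end{equation}
where only agent $i$ knows $f_i$. The messages that the agents exchange carry information about these functions. Differential privacy (DP) limits this leakage by adding noise to every message \cite{HMV}, and one must then ask whether the agents can still reach an exact solution.

Existing answers fall into two groups. The first combines local gradient steps with static consensus and multiplies the coupling by a decaying factor. This idea was used for noisy links in \cite{SN}. It was analyzed over time-varying graphs in \cite{RGTM}, for convex local functions with bounded subgradients and regularly decreasing stepsizes. The second group adapts the push-pull gradient-tracking method \cite{PSXN} to noisy directed networks \cite{WB,ZSL}.

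Wang and Nedi\'c \cite{WN} treat one algorithm from each group, allowing nonconvex local functions and growing noise. Their main convergence results, Theorems 1 and 3 of \cite{WN}, rest on six auxiliary convergence lemmas and on $2\times2$ and $3\times3$ systems of conditional inequalities. The closest later analysis that we know is by Zhao, Song, and Liu \cite{ZSL}. They apply the Robbins--Siegmund theorem to a single Lyapunov function, as we do, and they need neither bounded gradients nor bounded level sets. However, they analyze a different algorithm, with an additional variance-reduction state, and assume that every $f_i$ is convex.

In this paper, we leave the algorithms of \cite{WN} unchanged and view both as inexact gradient descent on $F$. The contributions are as follows: 1)~We prove both convergence theorems from one scalar lemma (Lemma~\ref{le:main}). The only results imported for this purpose are the Robbins--Siegmund theorem and Perron--Frobenius facts on stochastic matrices; 2)~For gradient tracking, we measure the tracking error relative to a moving average of the iterates, and we absorb the noise in the mean tracker into a shifted iterate. This gives convergence of the iterates themselves, without bounded gradients or level sets; 3)~We show that the infinite-horizon privacy claims in Theorems 2 and 4 of \cite{WN} are false under the definition of DP used there, so we do not prove them. We prove the finite-horizon bounds and an almost sure substitute. The convergence proofs do not depend on this part.

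Sec.~\ref{se:prelim} states the setting and the main lemma. Secs.~\ref{se:static} and~\ref{se:tracking} treat the two algorithms, and Sec.~\ref{se:concl} concludes. The two convergence theorems are deduced from the lemma in the Appendix. Our theorems and assumptions are numbered as in the arXiv version of \cite{WN}.

{\bf Notations:} Vectors in $\R^d$ are rows, and $x\in\R^{m\times d}$ has rows $x_i$. The matrix $G(x)$ has rows $\nabla f_i(x_i)$, and $g^k=G(x^k)$. The all-ones column is $\one$. We use $\|\cdot\|$ for the Euclidean or Frobenius norm and $\|\cdot\|_2$ for the spectral norm. We write $a\lesssim b$ if $a\le Kb$ for a deterministic constant $K$ independent of $k$. Within one iteration we often drop the index $k$ and write $x^+$ for $x^{k+1}$. ``For large $k$'' means beyond a deterministic index, and a.s.\ means almost surely.

\section{Problem Formulation and Preliminaries}\label{se:prelim}

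\subsection{On distributed optimization}

\begin{assumption}\label{as:f}
The function $F$ is convex and attains its minimum $F^*$ on a nonempty set $\Theta^*$. Every $\nabla f_i$ is $L$-Lipschitz.
\end{assumption}

Initial states have finite second moments. Let $\cF^k$ be generated by the initial states and the noises injected before iteration $k$, and let $\E_k=\E[\,\cdot\,|\cF^k]$.

\begin{lemma}[Robbins--Siegmund \cite{RS}]\label{le:RS}
Let $V^k,U^k,a^k,b^k$ be nonnegative and adapted, with $\sum_k(a^k+b^k)<\infty$ a.s. If $\E_kV^{k+1}\le(1+a^k)V^k-U^k+b^k$ for large $k$, then a.s.\ $V^k$ has a finite limit and $\sum_kU^k<\infty$.
\end{lemma}

The symbol $n^k$ stands for any $\cF^{k+1}$-measurable term with $\E_kn^k=0$ and $\sum_k\E\|n^k\|^2<\infty$. It may change from line to line. Such terms are closed under sums and under uniformly bounded deterministic linear maps.

Let $A$ and $b$ be $\cF^k$-measurable, with $\|A\|\le(1-t)s$ and $0<t\le1$. The cross term with $n$ has conditional mean zero, and the square is convex, so
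\begin{equation}\label{eq:step}
\E_k\|A+b+n\|^2\le(1-t)s^2+\|b\|^2/t+\E_k\|n\|^2 .
\end{equation}
This holds in any norm induced by an inner product.

The next lemma concerns an iterate $z^k\in\R^d$ and a scalar error $e^k\ge0$. We call a term \emph{negligible}, and denote it by $N^k$, if it is at most $a^k(1+\|z^k\|^2+e^k)$ for some adapted $a^k\ge0$ with $\sum_ka^k<\infty$ a.s. For example, $\E_k\|n^k\|^2$ is negligible.

\begin{lemma}\label{le:main}
Let Assumption~\ref{as:f} hold. Let the deterministic sequences $\lambda^k\ge0$ and $\gamma^k>0$ satisfy $\sum_k\lambda^k=\infty$ and $\sum_k(\lambda^k)^2/\gamma^k<\infty$. Suppose that $z^k,\delta^k,h^k\in\R^d$ and $e^k\ge0$ are adapted and that, for large $k$, we have $\gamma^k\le1$ and
\begin{gather}
z^{k+1}=z^k-\lambda^k\big(\nabla F(z^k+\delta^k)+h^k\big)+n^k,\label{eq:z}\\
\|h^k\|^2\lesssim e^k,\qquad \E_ke^{k+1}\le(1-\gamma^k)e^k+N^k.\label{eq:e}
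\end{gather}
If $\sum_k\lambda^k\|\delta^k\|^2<\infty$ a.s., then a.s.\ $e^k\to0$ and $z^k$ converges to a point of $\Theta^*$.
\end{lemma}

\begin{proof}
Fix $\theta\in\Theta^*$ and put $V_\theta=\|z-\theta\|^2+e$. Expanding $F$ at $z+\delta$, we bound $F(z)$ from above by smoothness and $F(\theta)$ from below by convexity. Subtracting the two bounds gives
\begin{equation}\label{eq:three}
\langle\nabla F(z+\delta),z-\theta\rangle\ge F(z)-F^*-\tfrac L2\|\delta\|^2 .
\end{equation}
Since $\lambda^2/\gamma$ and $\lambda^2$ are summable, Young's inequality and $\nabla F(\theta)=0$ give
\begin{gather*}
2\lambda|\langle h,z-\theta\rangle|\le\tfrac\gamma2e+N,\\
\lambda^2\|\nabla F(z+\delta)+h\|^2\lesssim\lambda^2(V_\theta+\|\delta\|^2)\le N .
\end{gather*}
We expand $\|z^+-\theta\|^2$ by \eqref{eq:z}, add \eqref{eq:e}, and use these three estimates:
\[
\E_kV_\theta^+\le V_\theta-2\lambda(F(z)-F^*)-\tfrac\gamma2e+N .
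\]
As $\gamma/2\ge\lambda-\lambda^2/(2\gamma)$, there is an a.s.\ summable $a^k$ with
\[
\E_kV_\theta^+\le(1+a)V_\theta-\lambda\big(F(z)-F^*+e\big)+a .
\]
Apply Lemma~\ref{le:RS} for each $\theta$ in a countable dense subset of $\Theta^*$. Because $\sqrt{V_\theta^k}$ is $1$-Lipschitz in $\theta$, there is one event of probability one on which $V_\theta^k$ converges for all $\theta\in\Theta^*$ and $\sum_k\lambda^k(F(z^k)-F^*+e^k)<\infty$.

On this event $z^k$ is bounded. Since $\sum_k\lambda^k=\infty$, there is a subsequence along which $e^k\to0$, $F(z^k)\to F^*$, and $z^k$ converges to some $\hat\theta$. Then $\hat\theta\in\Theta^*$, and the convergent sequence $V_{\hat\theta}^k$ has limit zero.
\end{proof}

\begin{remark}
Inequality \eqref{eq:three} is the standard estimate for a gradient evaluated at a shifted point \cite{DGN}. The end of the proof is the usual stochastic quasi-Fej\'er argument \cite{CP}. What matters for us is that $\delta$ enters only through $\|\delta\|^2$.
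\end{remark}

\subsection{On differential privacy}

In the privacy statements, the noise coordinates at iteration $k$ are independent with density $e^{-|t|/\nu^k}/(2\nu^k)$, and the adversary sees all messages. We use the definitions of \cite{WN}.

\begin{definition}
Let problem $\cP$ have the unique solution $\theta^*$. A problem $\cP'$ on the same network is adjacent to $\cP$ if it replaces one function $f_i$ by $f_i'$, and $\nabla f_i$ and $\nabla f_i'$ equal the same constant on a ball around $\theta^*$. An algorithm is $\epsilon$-DP up to time $T\le\infty$ if
\begin{equation}\label{eq:dp}
\mathbb{P}_{\cP}(S)\le e^\epsilon\,\mathbb{P}_{\cP'}(S)
\end{equation}
for every adjacent pair, every common $x^0$, and every event $S$ determined by the messages up to time $T$.
\end{definition}

In both algorithms, an agent's state is a continuous function of the earlier messages of the \emph{other} agents. Given a message sequence $o$, let $\chi^k$ and $\chi'^k$ be the resulting states of agent $i$ under $\cP$ and $\cP'$. Define
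\[
\Delta^k=\chi^k-\chi'^k,\qquad \ell_T(o)=\sum_{k=0}^T\|\Delta^k\|_1/\nu^k .
\]
The upper bound in the next lemma is the sensitivity argument of \cite{HMV}.

\begin{lemma}\label{le:dp}
For a fixed pair, a fixed $x^0$, and $T<\infty$, the least $\epsilon$ for which \eqref{eq:dp} holds for all $S$ is $\sup_o\ell_T(o)$.
\end{lemma}

\begin{proof}
The message density is a product of Laplace densities centered at the states, and the states of agents $j\ne i$ agree in the two problems. The logarithm of the density ratio is therefore
\[
\sum_{k=0}^T\big(\|o_i^k-\chi'^k\|_1-\|o_i^k-\chi^k\|_1\big)/\nu^k\le\ell_T(o).
\]
Replacing each $o_i^k$ by $\chi^k$ leaves $\ell_T$ unchanged and gives equality. The densities are positive and continuous, so small neighborhoods of such message sequences show that the bound is sharp.
\end{proof}

\section{Static-Consensus Gradient Method}\label{se:static}

Let $W=\{w_{ij}\}$ have nonnegative off-diagonal entries, and put $J=\one\one^T/m$.

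\begin{assumption}\label{as:W}
The matrix $W$ is symmetric, $W\one=0$, and $\|I+W-J\|_2<1$.
\end{assumption}

\noindent\rule{\columnwidth}{0.5pt}
\textbf{Algorithm 1} \cite{WN}. For $k=0,1,\ldots$, each agent $j$ sends $x_j^k+\zeta_j^k$, and each agent $i$ sets
\[
x_i^{k+1}=x_i^k+\gamma^k\sum_{j\ne i}w_{ij}(x_j^k+\zeta_j^k-x_i^k)-\lambda^k\nabla f_i(x_i^k).
\]
\rule{\columnwidth}{0.5pt}

\subsection{Convergence analysis}

\begin{assumption}\label{as:noise1}
The noise satisfies $\E_k\zeta^k=0$ and $\sum_k(\gamma^k)^2\E\|\zeta^k\|^2<\infty$.
\end{assumption}

\begin{theorem}\label{th:1}
Let Assumptions~\ref{as:f}--\ref{as:noise1} hold. Let $\lambda^k\ge0$ and $\gamma^k>0$, with $\gamma^k\le1$ for large $k$. If $\sum_k\lambda^k=\infty$ and $\sum_k(\lambda^k)^2/\gamma^k<\infty$, then a.s.\ all iterates $x_i^k$ of Algorithm 1 converge to the same point of $\Theta^*$.
\end{theorem}

\begin{proof}
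See Appendix A.
\end{proof}

\begin{remark}
This is Theorem 1 of \cite{WN}, with two of its conventions made explicit. The factor $\gamma^k$ diminishes there, so it is eventually at most $1$. The noise is centered given the whole past, which is how the proof in \cite{WN} uses it. The hypothesis $\sum_k\gamma^k=\infty$ is automatic, because $2\lambda\le\gamma+\lambda^2/\gamma$. Iterations with $\gamma^k=\lambda^k=0$ do nothing and can be deleted.
\end{remark}

\subsection{Privacy analysis}

Let $m\ge2$, so that $\bar w\triangleq\min_j|w_{jj}|>0$. Define $\varsigma^0=0$ and $\varsigma^{k+1}=(1-\bar w\gamma^k)\varsigma^k+\lambda^k$. Write $\Delta_g^k=\nabla f_i(x_i^k)-\nabla f_i'(x_i'^k)$.

\begin{theorem}\label{th:2}
Let the hypotheses of Theorem~\ref{th:1} hold for the problems considered, and let $|w_{jj}|\gamma^k\le1$ for all $j,k$.
\begin{enumerate}
\item If $\|\Delta_g^k\|_1\le D$ for $k<T$, then $\ell_T\le D\sum_{k=1}^T\varsigma^k/\nu^k$. When $D$ is valid for all message sequences, initial states, and adjacent pairs, this bounds the privacy budget.
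\item If $\gamma^k\gtrsim(k+1)^{-\beta}$ for some $\beta<1$, and $1/\nu^k$ grows at most polynomially, then $\ell_\infty<\infty$ a.s.\ under $\cP$.
\item There is an adjacent pair on two agents for which $\sup_o\ell_T(o)\to\infty$, for every choice of sequences satisfying the hypotheses. On this network, Algorithm 1 is not $\epsilon$-DP up to $T=\infty$ for any finite $\epsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
Subtracting the two updates of agent $i$ gives
\begin{equation}\label{eq:Delta}
\Delta^+=(1-|w_{ii}|\gamma)\Delta-\lambda\Delta_g,\qquad\Delta^0=0 .
\end{equation}
Statement 1) follows by induction and Lemma~\ref{le:dp}.

For 2), fix a path on which $x_i^k\to\theta^*$. Then $\|\Delta_g\|^2\le K(1+\|\Delta\|^2)$ for a path-dependent $K$, and \eqref{eq:step} without noise gives
\[
\|\Delta^+\|^2\le(1-\bar w\gamma)\|\Delta\|^2+\frac{K\lambda^2}{\bar w\gamma}(1+\|\Delta\|^2).
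\]
The deterministic case of Lemma~\ref{le:RS} and $\sum_k\gamma^k=\infty$ yield $\Delta^k\to0$. Both states thus eventually stay in the ball around $\theta^*$, where $\Delta_g=0$. By \eqref{eq:Delta}, $\Delta^k$ then decays faster than every power of $k$.

For 3), take $m=2$, $d=1$, $w_{12}=w_{21}=1/2$, $x^0=2\one$, and $f_1=0$. Define $f_2$ and $f_1'$ by
\begin{align*}
\nabla f_2(\theta)&=\max\{-1,\min\{\theta,1\}\},\\
\nabla f_1'(\theta)&=\max\{0,\min\{\theta-1,1\}\}.
\end{align*}
All three functions are convex, with bounded Lipschitz gradients. Both problems have the unique solution $0$, and they are adjacent because $\nabla f_1=\nabla f_1'=0$ on $(-1,1)$.

The messages $o_2^k=2+2\lambda^k/\gamma^k$ keep $x_1'^k=2$, so $\Delta_g^k=-1$ for all $k$. By \eqref{eq:Delta}, $\Delta^k\ge0$ and
\[
\Delta^T=\sum_{k<T}\lambda^k-\frac12\sum_{k<T}\gamma^k\Delta^k .
\]
Assumption~\ref{as:noise1} makes $\gamma^k\nu^k$ bounded. If $\ell_\infty(o)$ were finite, we would have $\sum_k\gamma^k\Delta^k<\infty$, and hence $\Delta^T\to\infty$. These two facts contradict $\sum_k\gamma^k=\infty$. Lemma~\ref{le:dp} completes the proof.
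\end{proof}

\begin{remark}
Theorem 2 of \cite{WN} asserts a finite budget whenever $\sum_k\lambda^k/\nu^k<\infty$. The parameters of its estimation experiment, with $\lambda^k\asymp k^{-1}$, $\gamma^k\asymp k^{-0.9}$, and $\nu^k\asymp k^{0.3}$, meet this condition and are covered by both 2) and 3). The argument in \cite{WN} uses that $\Delta_g^k$ eventually vanishes. The time at which this happens depends on the messages, whereas the budget is a supremum over all messages.
\end{remark}

\section{Gradient-Tracking Based Method}\label{se:tracking}

Let $R$ and $C$ have nonnegative off-diagonal entries, with diagonals chosen so that $R\one=0$ and $\one^TC=0$. The graph of a matrix has an edge from $j$ to $i$ when its $(i,j)$ entry is positive.

\begin{assumption}\label{as:RC}
Some agent is the root of a spanning tree in the graph of $R$ and also of one in the graph of $C^T$.
\end{assumption}

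\noindent\rule{\columnwidth}{0.5pt}
\textbf{Algorithm 2} \cite{WN}. Start from $y^0=g^0$. For $k=0,1,\ldots$, each agent $j$ shares $x_j^k+\zeta_j^k$ and $y_j^k+\xi_j^k$, and each agent $i$ sets
\begin{align*}
x_i^{k+1}={}&(1+\gamma_1^kR_{ii})x_i^k+\gamma_1^k\sum_{j\ne i}R_{ij}(x_j^k+\zeta_j^k)-\lambda^ky_i^k,\\
y_i^{k+1}={}&(1-\alpha^k+\gamma_2^kC_{ii})y_i^k+\gamma_2^k\sum_{j\ne i}C_{ij}(y_j^k+\xi_j^k)\\
&+g_i^{k+1}-(1-\alpha^k)g_i^k .
\end{align*}
\rule{\columnwidth}{0.5pt}

\subsection{Convergence analysis}

\begin{lemma}\label{le:graph}
Under Assumption~\ref{as:RC}, there are columns $u,v$ with $u^TR=0$, $Cv=0$, $u^T\one=1$, $\one^Tv=m$, and $u^Tv>0$. There are also inner-product norms on the two subspaces below, and $\rho\in(0,1/2]$, such that for all small $t>0$,
\begin{align*}
\|(I+tR)x\|_R&\le(1-\rho t)\|x\|_R&&\text{if }u^Tx=0,\\
\|(I+tC)y\|_C&\le(1-\rho t)\|y\|_C&&\text{if }\one^Ty=0 .
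\end{align*}
\end{lemma}

\begin{proof}
For small $\tau>0$, the matrices $I+\tau R$ and $I+\tau C$ are row- and column-stochastic, respectively, with positive diagonals. Under Assumption~\ref{as:RC}, Perron--Frobenius theory gives $u,v$ as stated, and the powers of these matrices converge geometrically to $\one u^T$ and $v\one^T/m$ \cite[Lemma 1 and Sec.~II]{PSXN}.

On $\{u^Tx=0\}$, put $\|x\|_R^2=\sum_{j\ge0}\|(I+\tau R)^jx\|^2$. Then $\|(I+\tau R)x\|_R^2=\|x\|_R^2-\|x\|^2$, which gives the claim for $t=\tau$ and a small $\rho$. For $t<\tau$, write $I+tR$ as a convex combination of $I$ and $I+\tau R$. The same argument applies to $C$.
\end{proof}

\begin{assumption}\label{as:noise2}
The noises satisfy $\E_k\zeta^k=\E_k\xi^k=0$ and $\sum_k\big((\gamma_1^k)^2\E\|\zeta^k\|^2+(\gamma_2^k)^2\E\|\xi^k\|^2\big)<\infty$.
\end{assumption}

\begin{theorem}\label{th:3}
Let Assumptions~\ref{as:f}, \ref{as:RC}, and~\ref{as:noise2} hold. Let $\gamma_1^k,\gamma_2^k>0$ tend to zero, and let $\lambda^k,\alpha^k\ge0$. Suppose that $\sum_k\lambda^k=\infty$, that $\lambda^k\lesssim\alpha^k$ for large $k$, and that
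\begin{equation}\label{eq:sum}
\sum_k\left(\frac{(\lambda^k)^2}{\gamma_1^k}+\frac{(\lambda^k)^2+(\alpha^k)^2+(\gamma_1^k)^2}{\gamma_2^k}\right)<\infty .
\end{equation}
Then a.s.\ all iterates $x_i^k$ of Algorithm 2 converge to the same point of $\Theta^*$, and $y^k\to0$.
\end{theorem}

\begin{proof}
See Appendix B.
\end{proof}

\begin{remark}
The hypotheses of Theorem 3 in \cite{WN} imply ours. Its conclusions concern the limits of $F(x_i^k)$, $F(u^Tx^k)$, $\nabla F(u^Tx^k)$, and the consensus and tracking errors, and all of them follow from ours. We do not use bounded gradients, bounded level sets, or the condition $\lambda^k/\gamma_\imath^k\to0$.
\end{remark}

\begin{remark}
Estimating $g^{k+1}-g^k$ directly, as in \cite[Appendix D]{WN}, produces a term of order $(\gamma_1^k)^2\E\|\zeta^k\|^2/\gamma_2^k$. The hypotheses do not make this term summable: it has order $k^{-0.9}$ in the estimation experiment of \cite{WN}. The moving average in our proof avoids this term.
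\end{remark}

\subsection{Privacy analysis}

Here $\Delta=(\Delta_x,\Delta_y)$. Put $\bar R=\min_j|R_{jj}|$ and $\bar C=\min_j|C_{jj}|$. Starting from $\varsigma_x^0=0$ and $\varsigma_y^0=1$, define
\[
\varsigma_x^{k+1}=(1-\bar R\gamma_1^k)\varsigma_x^k+\lambda^k\varsigma_y^k,\qquad\varsigma_y^{k+1}=2-\alpha^k .
\]

\begin{theorem}\label{th:4}
Let the hypotheses of Theorem~\ref{th:3} hold for the problems considered, and let all their local gradients have $1$-norm at most $D$. Let $|R_{jj}|\gamma_1^k\le1$ and $\alpha^k+|C_{jj}|\gamma_2^k\le1$ for all $j,k$.
\begin{enumerate}
\item The budget up to time $T$ is at most $2D\sum_{k=0}^T(\varsigma_x^k+\varsigma_y^k)/\nu^k$.
\item If $\bar R,\bar C>0$, $\min\{\gamma_1^k,\gamma_2^k\}\gtrsim(k+1)^{-\beta}$ for some $\beta<1$, and $1/\nu^k$ grows at most polynomially, then $\ell_\infty<\infty$ a.s.\ under $\cP$.
\item For the example of Theorem~\ref{th:2} with $R=C=W$, we have $\sup_o\ell_T(o)\to\infty$ for every choice of sequences satisfying the hypotheses.
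\end{enumerate}
\end{theorem}

\begin{proof}
We have $\Delta_x^0=0$, $\Delta_y^0=\Delta_g^0$, and
\begin{align*}
\Delta_x^+&=(1-|R_{ii}|\gamma_1)\Delta_x-\lambda\Delta_y,\\
(\Delta_y-\Delta_g)^+&=(1-\alpha-|C_{ii}|\gamma_2)(\Delta_y-\Delta_g)-|C_{ii}|\gamma_2\Delta_g .
\end{align*}
Since $\|\Delta_g\|_1\le2D$, induction gives $\|\Delta_y^{k+1}-\Delta_g^{k+1}\|_1\le2D(1-\alpha^k)$. Hence $\|\Delta_y^k\|_1\le2D\varsigma_y^k$ and $\|\Delta_x^k\|_1\le2D\varsigma_x^k$, which proves 1).

For 2), boundedness of $\Delta_y$ gives $\Delta_x^k\to0$ as in Theorem~\ref{th:2}. So a.s.\ $\Delta_g^k$ eventually vanishes, and $\Delta_y^k$ decays faster than every power of $k$. Unrolling the recursion for $\Delta_x$ from time $\lfloor k/2\rfloor$ shows the same for $\Delta_x^k$.

For 3), choose the $x$-messages of agent 2 successively to keep $x_1'^k=2$. Then $\phi^k=-\Delta_y^k$ lies in $[0,1]$ and satisfies $\phi^+-\phi=\alpha(1-\phi)-\gamma_2\phi/2$. Suppose that $\ell_\infty(o)<\infty$. As $\gamma_2^k\nu^k$ is bounded, $\gamma_2\phi$ is summable. By telescoping, so is $\alpha(1-\phi)$, and hence so is $\min\{\alpha,\gamma_2\}$. This is impossible, since $\min\{\alpha,\gamma_2\}\ge\alpha-\alpha^2/\gamma_2$ and $\sum_k\alpha^k=\infty$.
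\end{proof}

\begin{remark}
For $k\ge1$, our $\varsigma_y^k$ is at most the corresponding quantity in \cite{WN}. We also count the initial difference $\Delta_y^0$, which is omitted there. The parameters of the estimation experiment in \cite{WN} satisfy $\sum_k\lambda^k/\nu^k<\infty$ and fall under 3), so the infinite-horizon claim of its Theorem 4 fails as well.
\end{remark}

\section{Conclusions and Discussions}\label{se:concl}

Both algorithms of \cite{WN} are inexact gradient methods whose error contracts at the rate of the coupling. This observation reduces their convergence theorems to one scalar lemma, under weaker hypotheses in the gradient-tracking case.

The uniform privacy guarantee over an infinite horizon does not hold. What remains is the following consequence of $\ell_\infty<\infty$ a.s. For every $\eta>0$, choose $\epsilon$ with $\mathbb{P}_{\cP}(\ell_\infty>\epsilon)\le\eta$. The density bound in Lemma~\ref{le:dp} then gives $\mathbb{P}_{\cP}(S)\le e^\epsilon\mathbb{P}_{\cP'}(S)+\eta$ on all finite horizons simultaneously. This $\epsilon$ depends on the adjacent pair and on $x^0$, and we do not claim a uniform choice.

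\section*{Appendix}

\subsection{Proof of Theorem~\ref{th:1}}

In matrix form, $x^+=(I+\gamma W)x-\lambda g+n$. Put $z=\one^Tx/m$, $\tilde x=x-\one z$, and $e=\|\tilde x\|^2$. Averaging the update gives \eqref{eq:z} with $\delta=0$ and $h=\one^T(G(x)-G(\one z))/m$. In particular, $\|h\|^2\le L^2e/m$. Moreover,
\[
\tilde x^+=(I+\gamma W)\tilde x-\lambda(I-J)g+n .
\]
Let $\rho=1-\|I+W-J\|_2\in(0,1]$. For $\gamma\le1$, the vector $(I+\gamma W)\tilde x=(1-\gamma)\tilde x+\gamma(I+W-J)\tilde x$ has norm at most $(1-\rho\gamma)\|\tilde x\|$. Since $\|g\|^2\lesssim1+\|z\|^2+e$, the term $\lambda^2\|g\|^2/\gamma$ is negligible. Thus \eqref{eq:step} gives $\E_ke^+\le(1-\rho\gamma)e+N$. Lemma~\ref{le:main}, with $\rho\gamma$ in place of $\gamma$, proves the theorem.\hfill$\square$

\subsection{Proof of Theorem~\ref{th:3}}

By \eqref{eq:sum}, $\alpha^k\to0$. We take $k$ large enough that $\alpha,\gamma_1,\gamma_2<1$, that $\lambda\lesssim\alpha$, and that Lemma~\ref{le:graph} applies with $t=\gamma_1$ and $t=\gamma_2$. The algorithm reads
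\begin{align}
x^+&=(I+\gamma_1R)x-\lambda y+n,\label{eq:x}\\
y^+-g^+&=(1-\alpha)(y-g)+\gamma_2Cy+n.\label{eq:y}
\end{align}
Put $c=u^Tv$ and $\Pi=I-v\one^T/m$, so that $\Pi C=C\Pi=C$. Let
\[
\bar x=u^Tx,\quad\tilde x=x-\one\bar x,\quad\bar g=\one^Tg/m,\quad\omega=\one^T(y-g)/m .
\]
Then
\begin{equation}\label{eq:split}
y=\Pi y+v(\bar g+\omega).
\end{equation}

\emph{Step I: The shifted iterate.}
Averaging \eqref{eq:y} gives $\omega^+=(1-\alpha)\omega+n$. By \eqref{eq:step} and Lemma~\ref{le:RS}, a.s.\ $\|\omega^k\|$ converges and $\sum_k\alpha^k\|\omega^k\|^2<\infty$. Since $\sum_k\alpha^k=\infty$, we get $\omega^k\to0$ a.s.

We remove $\omega$ from the dynamics of $\bar x$ by subtracting its expected future effect. Corrections of this kind are familiar from the Poisson-equation method in stochastic approximation \cite{BMP} and from perturbed-iterate analysis \cite{Mania}. Define
\[
\kappa^k=c\sum_{j\ge k}\lambda^j\prod_{l=k}^{j-1}(1-\alpha^l),\qquad z^k=\bar x^k-\kappa^k\omega^k .
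\]
The deterministic sequence $\kappa^k$ is bounded, because $\lambda^j\lesssim\alpha^j$ and the same sum with $\alpha^j$ in place of $\lambda^j$ telescopes to at most $1$. It satisfies $\kappa=c\lambda+(1-\alpha)\kappa^+$. By \eqref{eq:x} and \eqref{eq:split},
\begin{align*}
z^+&=\bar x-\lambda\big(u^T\Pi y+c\bar g+c\omega\big)-\kappa^+(1-\alpha)\omega+n\\
&=z-\lambda\big(c\bar g+u^T\Pi y\big)+n .
\end{align*}
This is \eqref{eq:z} with stepsize $c\lambda$ and
\[
\delta=\kappa\omega,\qquad h=\bar g-\nabla F(\bar x)+u^T\Pi y/c .
\]
Also $\sum_k\lambda^k\|\delta^k\|^2\lesssim\sum_k\alpha^k\|\omega^k\|^2<\infty$ a.s.

\emph{Step II: The error.}
Introduce the moving average $p^0=x^0$, $p^+=p+\gamma_2(x-p)$. Note that $p^{k+1}$ is $\cF^k$-measurable. With a constant $M>0$ to be chosen, define
\begin{gather*}
r=x-p,\qquad q=\Pi\big(y-g+G(p)\big),\\
e=\|\tilde x\|_R^2+\|q\|_C^2+M\|r\|^2 .
\end{gather*}
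Since $\Pi y=q+\Pi(G(x)-G(p))$, we have $\|\Pi y\|^2\lesssim e$. Together with $\|\bar g-\nabla F(\bar x)\|\lesssim\|\tilde x\|$, this gives $\|h\|^2\lesssim e$.

From $x=\tilde x+\one(z+\kappa\omega)$ and \eqref{eq:split} we also obtain
\[
\|g\|^2+\|y\|^2\lesssim1+\|z\|^2+e+\|\omega\|^2 .
\]
As $\omega^k$ is a.s.\ bounded, any summable multiple of $\|g\|^2$, $\|y\|^2$, or $\|\tilde x\|^2$ is negligible.

\emph{Step III: Contraction of the error.}
Equations \eqref{eq:x} and \eqref{eq:y} give
\begin{align*}
\tilde x^+&=(I+\gamma_1R)\tilde x-\lambda(I-\one u^T)y+n,\\
r^+&=(1-\gamma_2)r+\gamma_1R\tilde x-\lambda y+n,\\
q^+&=(I+\gamma_2C)q+b+n,
\end{align*}
where, because $Cy=Cq+C(G(x)-G(p))$,
\[
b=\gamma_2C\big(G(x)-G(p)\big)+\Pi\big(G(p^+)-G(p)\big)-\alpha\Pi(y-g).
\]
The term $b$ is $\cF^k$-measurable, and $\|b\|\lesssim\gamma_2\|r\|+\alpha\|y-g\|$. Apply \eqref{eq:step} to the three recursions, with $t=\rho\gamma_1$, $\gamma_2$, and $\rho\gamma_2$, respectively. By \eqref{eq:sum} and Step II,
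\begin{align*}
\E_k\|\tilde x^+\|_R^2&\le(1-\rho\gamma_1)\|\tilde x\|_R^2+N,\\
\E_k\|r^+\|^2&\le(1-\gamma_2)\|r\|^2+N,\\
\E_k\|q^+\|_C^2&\le(1-\rho\gamma_2)\|q\|_C^2+K\gamma_2\|r\|^2+N,
\end{align*}
where the constant $K>0$ does not depend on $M$. Choose $M=2K$. Since $\rho\le1/2$, the weighted sum of these inequalities gives
\[
\E_ke^+\le\big(1-\rho\min\{\gamma_1,\gamma_2\}\big)e+N .
\]

\emph{Step IV: Conclusion.}
By \eqref{eq:sum}, Lemma~\ref{le:main} applies with $\gamma=\rho\min\{\gamma_1,\gamma_2\}$. So a.s.\ $e^k\to0$ and $z^k\to\hat\theta\in\Theta^*$. Hence $x^k=\tilde x^k+\one(z^k+\kappa^k\omega^k)\to\one\hat\theta$. Finally, $\bar g^k\to\nabla F(\hat\theta)=0$, and \eqref{eq:split} gives $y^k\to0$.\hfill$\square$

\end{document}
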